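\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Jumps of ternary cyclotomic coefficients in residue classes]{Jumps of ternary cyclotomic coefficients\\ in residue classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bzd\k{e}ga proved that the coefficients of a ternary cyclotomic polynomial $\Phi_n$ jump up more than $n^{1/3}$ times. We give a short, self-contained proof of a stronger statement: the number of these jumps is at least the largest prime factor $r$ of $n$. An evaluation at two roots of unity shows that every residue class modulo $r$ contains at least two jumps, up or down.
\end{abstract}

\maketitle

\section{Introduction}

Let $\zeta_n=e^{2\pi i/n}$ and let
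$$\Phi_n(x)=\sum_{k\in\mathbb{Z}}a_n(k)x^k$$
be the $n$th cyclotomic polynomial, that is, the minimal polynomial of $\zeta_n$. It is called ternary when $n=pqr$ with distinct odd primes $p$, $q$, $r$. For an account of the work on its coefficients we refer to the survey \cite{Sanna}.

Gallot and Moree \cite{GallotMoree} showed that in the ternary case the differences
$$V(k)=a_n(k)-a_n(k-1),\qquad k\in\mathbb{Z},$$
take only the values $-1$, $0$, $1$. Following Bzd\k{e}ga \cite{Bzdega-Jumps}, we speak of a jump up when $V(k)=1$ and of a jump down when $V(k)=-1$. The differences add up to zero, so both kinds of jumps occur the same number of times. This number is denoted by $J_n$.

The inequality $J_n>n^{1/3}$ is Theorem 1.1 of \cite{Bzdega-Jumps}. The proof given there starts from five results of \cite{Bzdega-Ternary}, computes $V(k)$ in a table of $33$ cases, derives an exact formula for $J_n$ and then estimates it. We are not aware of another proof; the later papers \cite{Bzdega-Circle,Camburu} deal with upper bounds on $J_n$. Here we prove the following theorem by a direct argument, which needs neither the table nor the formula.

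\begin{theorem}\label{thm-main}
If $n=pqr$ is a product of three distinct odd primes, then
$$J_n\ge\max\{p,q,r\}>n^{1/3}.$$
\end{theorem}

The same bound passes to the number $\theta_n$ of nonzero coefficients of $\Phi_n$.

\begin{corollary}\label{cor-terms}
Under the same assumption, $\theta_n\ge\max\{p,q,r\}>n^{1/3}$.
\end{corollary}

The idea is that a monomial has constant modulus on the unit circle. We keep only those terms of $(1-x)\Phi_n(x)$ whose exponents lie in a given class modulo $r$, and we check that the resulting polynomial has different moduli at $\zeta_p\zeta_q$ and $\zeta_p\zeta_q^{-1}$. So each of the $r$ classes contains at least two jumps.

Splitting exponents into classes modulo a prime is a standard step in the study of vanishing sums of roots of unity, see Mann \cite{Mann} and Conway and Jones \cite{ConwayJones}. The values of $|(1-x)\Phi_n(x)|$ on the unit circle were used in \cite{Bzdega-Circle}, together with Parseval's identity, to bound $J_n$ from above.

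Section \ref{sec-pre} fixes the notation and, for completeness, contains a proof of the theorem of Gallot and Moree. In Section \ref{sec-classes} we find two jumps in every residue class. In Section \ref{sec-bound} we deduce Theorem \ref{thm-main} and Corollary \ref{cor-terms} and extend them to inclusion-exclusion polynomials.

\section{Preliminaries}\label{sec-pre}

From now on $n=pqr$, where the distinct odd primes $p$, $q$, $r$ may be taken in any order. The classical formula $\Phi_n(x)=\prod_{d\mid n}(1-x^d)^{\mu(n/d)}$ gives
\begin{equation}\label{eq-f}
f(x):=(1-x)\Phi_n(x)=\sum_kV(k)x^k=g(x)\sum_{i=0}^{r-1}x^{ipq},
\end{equation}
where
$$g(x)=\frac{(1-x^p)(1-x^q)(1-x^r)}{(1-x^{pr})(1-x^{qr})}.$$
For a polynomial $P$, let $[P]_{k,m}$ be the sum of those terms of $P$ whose exponents are congruent to $k$ modulo $m$.

The next result is needed only to know that every nonzero $V(k)$ is a jump by exactly one. Like the original proof, ours rests on Kaplan's reduction to $\Phi_{pq}(x^r)$ \cite{Kaplan} and on the expression of $\Phi_{pq}$ as a difference of two products, see Lam and Leung \cite{LamLeung}. Both are contained in identity \eqref{eq-AB}, which we verify directly.

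\begin{proposition}[\cite{GallotMoree}, Theorem 1]\label{pre-one}
For every $k$ we have $|V(k)|\le1$.
\end{proposition}

\begin{proof}
Let $0<u<p$ be the inverse of $q$ modulo $p$ and let $0<v<q$ be the inverse of $p$ modulo $q$. Then $uq+vp=pq+1$, so $uqr+vpr=n+r$ and
$$(1-x^r)(1-x^n)=(1-x^{uqr})(1-x^{vpr})-x^{-n}(x^{uqr}-x^n)(x^{vpr}-x^n).$$
Multiplying by $g(x)/(1-x^r)$ we obtain
\begin{equation}\label{eq-AB}
(1-x^{pq})f=A_1B_1-x^{-n}A_2B_2,
\end{equation}
where
\begin{align*}
A_1&=(1-x^q)\sum_{0\le i<u}x^{iqr}, & A_2&=(1-x^q)\sum_{u\le i<p}x^{iqr},\\
B_1&=(1-x^p)\sum_{0\le i<v}x^{ipr}, & B_2&=(1-x^p)\sum_{v\le i<q}x^{ipr}.
\end{align*}
Fix $k$ and put $A_l^*=[A_l]_{k,p}$ and $B_l^*=[B_l]_{k,q}$ for $l=1,2$. All exponents in $A_l$ are multiples of $q$ and all exponents in $B_l$ are multiples of $p$. Hence $[A_lB_l]_{k,pq}=A_l^*B_l^*$, and \eqref{eq-AB} gives
$$W:=(1-x^{pq})[f]_{k,pq}=A_1^*B_1^*-x^{-n}A_2^*B_2^*.$$

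The numbers $iqr$ with $0\le i<p$ form a complete residue system modulo $p$, and so do the numbers $iqr+q$. Thus $A_1^*$ and $A_2^*$ have between them exactly two terms, say $x^s$ and $-x^t$, and $s\equiv t\pmod{pq}$. In the same way, $B_1^*$ and $B_2^*$ have between them one term with coefficient $1$ and one with coefficient $-1$. We claim that
$$W=(x^a-x^b)R,\qquad a\equiv b\pmod{pq},$$
where $R$ has one of the forms $0$, $\pm x^c$, $x^c-x^d$, and $a,b,c,d\in\mathbb{Z}$.

If each of $A_1^*$, $A_2^*$, $B_1^*$, $B_2^*$ has one term, then $W=\pm x^a\pm x^b$ with $a\equiv b\equiv k\pmod{pq}$, and the signs are opposite because $W(1)=0$. Otherwise one of the four is zero, and by the symmetry between $p$ and $q$ we may assume that it is $A_1^*$ or $A_2^*$. Then $W=(x^s-x^t)R$ with $R=-x^{-n}B_2^*$ or $R=B_1^*$, respectively. This proves the claim.

Up to sign, $(x^a-x^b)/(1-x^{pq})$ has all coefficients in $\{0,1\}$. So its product with $R$, which is $[f]_{k,pq}$, has all coefficients in $\{-1,0,1\}$. One of these coefficients is $V(k)$.
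\end{proof}

\section{Jumping coefficients in a residue class}\label{sec-classes}

The following theorem is the main step. Its proof uses only formula \eqref{eq-f}.

\begin{theorem}\label{thm-two}
Every residue class modulo $r$ contains at least two integers $k$ with $V(k)\ne0$.
\end{theorem}

\begin{proof}
Fix $j$. We have to show that the polynomial
$$h(x)=[f]_{j,r}=\frac1r\sum_{\omega^r=1}\omega^{-j}f(\omega x)$$
has at least two nonzero terms.

Let $z$ be one of the two primitive $pq$th roots of unity $z_\pm=\zeta_p\zeta_q^{\pm1}$, and substitute $x=\omega z$ in \eqref{eq-f}, where $\omega^r=1$. The denominator of $g$ becomes $(1-z^{pr})(1-z^{qr})\ne0$. The geometric sum becomes $\sum_{i=0}^{r-1}\omega^{ipq}$, which is $r$ for $\omega=1$ and $0$ otherwise. Therefore
$$h(z)=g(z).$$

Since $z_-^q=z_+^q$ and $z_-^p=\overline{z_+^p}$, each factor of $g$ other than $1-x^r$ has the same nonzero modulus at $z_+$ and at $z_-$. Hence
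$$|h(z_+)|=C\,|1-z_+^r|,\qquad |h(z_-)|=C\,|1-z_-^r|$$
with the same $C>0$. Two points of the unit circle are equally distant from $1$ only if they are equal or conjugate. For $z_+^r$ and $z_-^r$ this would mean $\zeta_q^{2r}=1$ or $\zeta_p^{2r}=1$, but neither $q$ nor $p$ divides $2r$. Thus $|h(z_+)|\ne|h(z_-)|$, and so $h$ is neither zero nor a single term.
\end{proof}

\section{A lower bound for $J_{pqr}$}\label{sec-bound}

It remains to add up the contributions of the residue classes.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $r$ be the largest of the three primes. By Theorem \ref{thm-two} there are at least $2r$ integers $k$ with $V(k)\ne0$. By Proposition \ref{pre-one} each of them has $V(k)=\pm1$. Since $\sum_kV(k)=f(1)=0$, exactly half of them have $V(k)=1$. Hence $J_n\ge r>(pqr)^{1/3}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-terms}]
Each nonzero difference $V(k)$ involves a nonzero coefficient of $\Phi_n$, and each coefficient occurs in two differences. So $2\theta_n\ge2J_n$, and Theorem \ref{thm-main} applies.
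\end{proof}

For comparison, the estimate of the exact formula in \cite{Bzdega-Jumps} passes through the intermediate bound $J_n\ge(p+q+r-3)/2$. With $r$ the largest prime, that bound is better than ours for $r<p+q-3$ and worse for $r>p+q-3$.

Finally, let $p,q,r>2$ be pairwise coprime integers, not necessarily prime. Then the right side of \eqref{eq-f} equals $(1-x)Q_{\{p,q,r\}}(x)$, where $Q_{\{p,q,r\}}$ is the ternary inclusion-exclusion polynomial of Bachman \cite{Bachman}. After \eqref{eq-f} we used only that $p$, $q$, $r$ are pairwise coprime and greater than $2$. Therefore Theorem \ref{thm-main} and Corollary \ref{cor-terms} hold for $Q_{\{p,q,r\}}$ with the same proofs.

\end{document}
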